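\documentclass[12pt]{article}
\usepackage{jcappub}
\usepackage{amssymb,amsmath}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\bH}{\bar H}
\newcommand{\eps}{\epsilon}
\newcommand{\rv}{\rho_{\rm vac}}
\newcommand{\dd}{{\rm d}}

\begin{document}
\title{Attracted to $\Lambda$CDM:\\ cosmology of the linear and asymptotically linear Horndeski models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We construct Horndeski models in which the whole sequence of radiation, matter and de Sitter eras is an attractor, for {\it any} value of the vacuum energy. We first show that the de Sitter point of the linear self-tuning models is generically hyperbolic, and that a single number decides its stability. Linear models can follow $\Lambda$CDM exactly for a prescribed vacuum energy, but the shift-symmetric ones retain a finite fraction of any early change in it. We then present cubic Horndeski models which become linear only at late times. They have an exact $\Lambda$CDM expansion, arbitrarily little early dark energy and luminal gravitational waves. We prove that this history is nonlinearly stable against homogeneous perturbations, in a neighbourhood whose size depends neither on the vacuum energy nor on the de Sitter scale, and that all solutions in this neighbourhood are free of ghost and gradient instabilities.
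}

\maketitle

\section{Introduction}

Scalar-tensor theories offer a dynamical approach to the cosmological constant problem. A field which keeps evolving escapes Weinberg's theorem \cite{Weinberg}, and can hide a large vacuum energy from the curvature. Within the Horndeski class \cite{Horndeski} this was realized by the Fab Four, which self-tune to Minkowski space \cite{FabFour} and can imitate radiation and matter eras on the way \cite{FabCosmo}.

Mart\'{\i}n-Moruno, Nunes and Lobo extended the mechanism to a de Sitter vacuum, finding a linear and a nonlinear family of models \cite{MNL0}. In Ref.~\cite{MNL} they studied the linear family. They reported that its critical point is not hyperbolic, so that stability has to be examined case by case. Their examples have the right succession of eras, but fail the observational bounds. An acceptable background was later found numerically in the nonlinear family \cite{MN}. That work explicitly left open whether long radiation and matter eras can occur for any value of the vacuum energy.

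Later developments have mostly used kinetic gravity braiding \cite{KGB} with a linear potential, or tadpole, which absorbs the vacuum energy in a shift of the field. They include the well-tempered models \cite{AL,Emond,Scales} and their non-degenerate relatives \cite{KT,AB}. In these works the attractor is the final vacuum. Matter eras appear as transients, obtained for instance by starting the field at the value which cancels the vacuum energy \cite{AB}. The same kind of action has recently been used for dark energy, with a tadpole that is negligible at early times \cite{CL}. Mechanisms which act during the decelerated expansion are known outside the single-field Horndeski class. They use additional fields \cite{HW,BV} or inverse powers of curvature invariants \cite{Relaxed}.

A late-time attractor is not enough to remove the tuning. If the field starts to react only when the vacuum energy dominates, the observed history still requires a cancellation to the accuracy of the present density. In this article we construct Horndeski models in which the history itself is an attractor. For every vacuum energy they have the exact solution
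\begin{equation}\label{intro}
 H^2=\Lambda+\frac{8\pi G_N}{3(1-f)}\,(\rho_{\rm m}+\rho_{\rm r}),
\end{equation}
where $\Lambda$ and the arbitrarily small number $f>0$ are fixed by the Lagrangian. An uncancelled vacuum energy needs to be small only compared with the density {\it at the time it appears}, because it then decays faster than the background. The solutions have no ghost or gradient instability, and the gravitational coupling of linear structures differs from $G_N$ by $O(f)$. We know of no earlier Horndeski model for which these properties have been established together. The tadpole is taken from Ref.~\cite{AL}, and reconstructing a Lagrangian along a given history is a standard technique \cite{KLT,ACN}. The new ingredients are a condition on the kinetic term which makes the vacuum energy mode decay, and a proof of stability which is uniform over the whole history.

The article is organized as follows. Section~\ref{model} collects the equations. In Section~\ref{dynamical} we obtain the stability criterion for the linear family, and in Section~\ref{linear} we examine how linear models respond to the vacuum energy. Section~\ref{asym} contains the new models and the proof of the main result. Its limitations are discussed in Section~\ref{summary}.

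\section{The model}\label{model}

We set $8\pi G_N=1$ and consider a spatially flat universe. Primes denote derivatives with respect to $N=\ln a$. The density $\rho$ of the minimally coupled matter includes the vacuum energy $\rv$. It obeys $\rho'=-3P$, where $P\equiv\rho+p$ receives no contribution from $\rv$.

The linear models \cite{MNL0,MNL} have the point-like Lagrangian $L=a^3(\cU+\dot\phi\,\cW-\rho)$, with
\begin{equation}
 \cU=-3H^2+3\sqrt\Lambda\sum_{i=0}^3U_i(\phi)H^i,\qquad \cW=\sum_{i=0}^3W_i(\phi)H^i .
\end{equation}
Their field equation and Friedmann equation are
\begin{equation}\label{lin}
 H'=\frac{\cU_{,\phi}-3H\cW}{H\cW_{,H}},\qquad
 \phi'=\frac{E}{H^2\cW_{,H}},\qquad E\equiv\cU-H\cU_{,H}-\rho ,
\end{equation}
and self-tuning is the requirement
\begin{equation}\label{condition}
 \cU_{,\phi}=3H\cW\quad\text{at } H=\sqrt\Lambda,\ \text{for all }\phi .
\end{equation}

We shall also need the cubic Horndeski action
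\begin{equation}\label{action}
 S=\int\dd^4x\sqrt{-g}\left[\frac R2+K(X)-G_3(X)\Box\phi-\lambda\phi\right]+S_{\rm m},
\end{equation}
where $X=-(\partial\phi)^2/2$. Its Planck mass is constant and its tensor modes travel at the speed of light. For $\dot\phi>0$ we define
\begin{equation}\label{AB}
 A(\dot\phi)=\frac{\dd K}{\dd\dot\phi},\qquad B(\dot\phi)=3\dot\phi\,\frac{\dd G_3}{\dd\dot\phi},\qquad J=A+BH .
\end{equation}
The background equations are then \cite{KGB,AB}
\begin{align}
 \dot J+3HJ&=-\lambda,\label{field}\\
 -2\dot H&=P+\dot\phi J-\tfrac13B\ddot\phi,\label{Ray}\\
 3H^2&=\rho+\lambda\phi+\dot\phi J-K.\label{Fried}
\end{align}
The first two form a closed system for $H$ and $\dot\phi$, in which $\rv$ does not appear. They preserve the third, which determines $\phi$. For constant $A$ and $B$ one recovers Eq.~(\ref{lin}) with $W_0=A$, $W_1=B$ and $3\sqrt\Lambda\,U_0=-\lambda\phi$.

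Scalar perturbations are governed by the braiding $\alpha_B$ and the kineticity $\alpha_K$ \cite{BS}:
\begin{equation}\label{alphas}
 \alpha_B=\frac{B\dot\phi}{3H},\qquad
 \alpha_K=\frac{\dot\phi^2}{H^2}\left.\frac{\partial J}{\partial\dot\phi}\right|_H,\qquad
 D=\alpha_K+\frac32\alpha_B^2 .
\end{equation}
There is no ghost if $D>0$, and no gradient instability if in addition \cite{BS}
\begin{equation}
 Dc_s^2=(2-\alpha_B)\left(\frac{\alpha_B}2-\frac{H'}H\right)+\alpha_B'-\frac P{H^2}>0 .
\end{equation}
In the quasi-static limit there is no gravitational slip, and matter perturbations feel the coupling $G_{\rm eff}/G_N=1+\alpha_B^2/(2Dc_s^2)$ \cite{DKT,BS}. Eliminating $P$ with Eq.~(\ref{Ray}), we obtain
\begin{equation}\label{cs}
 Dc_s^2=\alpha_B\left(F-\frac{\alpha_B}2\right),\qquad
 \frac{G_{\rm eff}}{G_N}=1+\frac{\alpha_B}{2F-\alpha_B},\qquad
 F\equiv1+\frac{B'}B+\frac{3J}{BH}.
\end{equation}

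\section{Dynamical system}\label{dynamical}

Consider any linear model, containing a vacuum energy and fluids $\rho_s$ with constant $w_s>-1$. A de Sitter critical point has $H=\sqrt\Lambda$, $\rho_s=0$ and a value $\phi_c$ for which $E=0$. We assume $\cW_{,H}\neq0$ there, so that the system (\ref{lin}) is regular.

Condition (\ref{condition}) holds for all $\phi$, and hence $\partial H'/\partial\phi=0$ at this point. The Jacobian in the variables $(\rho_s,H,\phi)$ is therefore triangular. Using Eq.~(\ref{condition}) once more, its last two diagonal entries are
\begin{equation}
 \frac{\partial H'}{\partial H}=\frac{H\cU_{,\phi H}-\cU_{,\phi}}{H^2\cW_{,H}}-3,\qquad
 \frac{\partial\phi'}{\partial\phi}=\frac{\cU_{,\phi}-H\cU_{,\phi H}}{H^2\cW_{,H}} .
\end{equation}
Thus the eigenvalues are $-3(1+w_s)$, $\mu-3$ and $-\mu$, where
\begin{equation}\label{mu}
 \mu=3\,\frac{\sum_i(i-1)\Lambda^{i/2}U_{i,\phi}(\phi_c)}{\sum_i i\,\Lambda^{i/2}W_i(\phi_c)} .
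\end{equation}
{\it The critical point is an attractor if $0<\mu<3$, and a saddle if $\mu<0$ or $\mu>3$.}

The eigenvalues $0$ and $-3$ given in Ref.~\cite{MNL} occur only in the borderline cases $\mu=0,3$. For the tripod models of that reference, Eq.~(\ref{mu}) becomes $\mu=3-3U_{2,\phi}/(2W_2)$. The potentials used there satisfy $1<U_{2,\phi}/W_2<4/3$, so $1<\mu<3/2$. This proves the attraction seen in their phase portraits.

\section{Models in which the vacuum energy does matter}\label{linear}

\subsection{$U_0$, $W_0$, $W_1$: exact $\Lambda$CDM evolution}

Let $W_1=1$, $W_0=-\sqrt\Lambda-s(\phi)$ and $3\sqrt\Lambda\,U_0=-V(\phi)$, with the other potentials vanishing. Condition (\ref{condition}) reads $V_{,\phi}=3\sqrt\Lambda\,s$, and Eq.~(\ref{lin}) gives
\begin{equation}\label{simple}
 \dot H=-3(H-\sqrt\Lambda)(H-s),\qquad H\dot\phi=E=3H^2-V-\rho .
\end{equation}
Take $H(t)$ from $3H^2=3\Lambda+\rho_{\rm m}+\rho_{\rm r}$, and let the first equation define $s(t)$. Choose a positive solution of $\dot E=-3\sqrt\Lambda\,sE/H$, and set
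\begin{equation}
 \phi=\int\frac EH\,\dd t,\qquad V=3\Lambda-\rv-E .
\end{equation}
The field is monotonic, so this defines $s(\phi)$ and $V(\phi)$ on its range. Both equations (\ref{simple}) hold, and $\dot V=3\sqrt\Lambda\,s\dot\phi$ is the self-tuning condition.

Therefore, a linear model can reproduce the $\Lambda$CDM background exactly. This history has, however, been arranged for one value of $\rv$, which appears in the potential.

\subsection{Shift-symmetric case}

All values of $\rv$ are equivalent up to a shift of $\phi$ when $U_0$ is linear in the field and the other potentials are constant. The equation for $H$ then decouples. Consider two solutions with the same $H(N)$, $\rho_{\rm m}$, $\rho_{\rm r}$ and $\phi(N_*)$, whose vacuum energies differ by $\delta\rv$. By Eq.~(\ref{lin}), their values of $E$ at the present time $N_0$ differ by
\begin{equation}
 \delta E(N_0)=-\delta\rv\,\exp\int_{N_*}^{N_0}\frac{\cU_{,\phi}}{H^2\cW_{,H}}\,\dd N .
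\end{equation}
Here $\cU_{,\phi}$ is constant and $\cW_{,H}$ is a nonzero polynomial in $H$. Along any regular history in which $H$ grows as a power of $1/a$ in the past, the integral converges as $N_*\to-\infty$.

Thus a finite fraction of $\delta\rv$ survives until today, no matter how early it was introduced. For the model (\ref{simple}) with constant $s$, Eq.~(\ref{cs}) gives $c_s^2=2FH^2/E-1/3$ with $F=4-3(\sqrt\Lambda+s)/H$, so a large remainder produces a gradient instability. This leads us to keep the shift symmetry, but to let $W_0$ and $W_1$ depend on $\dot\phi$.

\section{Asymptotically linear models}\label{asym}

\subsection{General considerations}\label{general}

Let $\bH(N)$ be a reference history, with $\eps=-\bH'/\bH>0$. We let matter account for a fraction $1-f$ of $\dot H$, that is, $\bar P=2(1-f)\eps\bH^2$. Define
\begin{equation}\label{tau}
 \tau(N)=\int_0^\infty\frac{e^{-3j}\,\dd j}{\bH(N-j)},\qquad x=\frac{\tau'}\tau=\frac1{\bH\tau}-3 .
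\end{equation}
Given a positive function $\ell(N)$, let $\alpha(N)$ be a positive solution of the linear equation
\begin{equation}\label{alpha}
 \alpha'=k\alpha-2f\eps,\qquad k\equiv x+2\eps-3\ell-\frac{\ell'}\ell .
\end{equation}
For $\lambda>0$ we define the Lagrangian parametrically by
\begin{equation}\label{design}
 \dot\phi=v(n)\equiv\frac{3\alpha\ell\bH^2}{\lambda\tau},\qquad
 A=-\lambda\tau\left(1+\frac1\ell\right),\qquad B=\frac{\lambda\tau}{\ell\bH},
\end{equation}
where all the functions on the right are evaluated at the parameter $n$. Equation (\ref{alpha}) implies
\begin{equation}\label{nu}
 \nu\equiv-\frac{\dd\ln v}{\dd n}=3\ell+\frac{2f\eps}\alpha>0 .
\end{equation}
Hence $A$ and $B$ are smooth functions of $\dot\phi$, and $K$ and $G_3$ follow from Eq.~(\ref{AB}). The constant $\lambda$ only normalizes the field.

For $H=\bH(N)$ and $\dot\phi=v(N)$ we have $J=-\lambda\tau$, which solves Eq.~(\ref{field}). We also have $\alpha_B=\alpha$ and
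\begin{equation}
 \dot\phi J-\tfrac13B\ddot\phi=\alpha(\nu-3\ell)\bH^2=2f\eps\bH^2,
\end{equation}
so Eq.~(\ref{Ray}) holds with $P=\bar P$. Thus the reference history is an exact solution for every $\rv$.

To describe the other solutions, we introduce variables $\delta$ and $z$ through
\begin{equation}\label{vars}
 \dot\phi=v(n),\qquad n=N+\delta,\qquad H=\bH\,(1-\alpha\ell z)\equiv\frac{\bH}\eta .
\end{equation}
Whenever we use these variables, the reference functions are evaluated at $n$. We also write
\begin{equation}
 \Pi=\frac{P(N)}{\bar P(n)},\qquad q=\frac{(1-f)\eps}{\alpha\ell},\qquad
 b_1=x+k-\frac{2f\eps}\alpha,\qquad b_2=x+\eps-\nu .
\end{equation}
The quantities $b_1$, $b_2$ and $b_1-b_2$ are the logarithmic derivatives, with respect to $n$, of $\tau\alpha$, $\bH\alpha\ell$ and $B$. Then
\begin{equation}
 J=-\lambda\tau(1+\alpha z),\qquad H'=-\bH\left[\eps n'+\alpha\ell\,(z'+b_2zn')\right].
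\end{equation}
Substituting in Eqs.~(\ref{field}) and (\ref{Ray}), and using $\eta-1=\alpha\ell z\eta$, we obtain the exact system
\begin{align}
 z'+\left(\frac x\alpha+b_1z\right)\delta'&=c_1z,\label{E1}\\
 z'+\left(q-\frac32+b_2z\right)\delta'&=c_2z+\eta q\,(\Pi-1),\label{E2}
\end{align}
where
\begin{equation}
 c_1=(x+3)\ell\eta-3-b_1,\qquad c_2=\eta\left[(1-f)\eps-\tfrac32\alpha(1+\ell)\right]-b_2 .
\end{equation}
It can be solved for $\delta'$ and $z'$ whenever $d+(b_1-b_2)z\neq0$, with
\begin{equation}\label{d}
 d=\frac x\alpha-q+\frac32=\frac32+\frac{\ell x-(1-f)\eps}{\alpha\ell}.
\end{equation}
In the same variables, Eqs.~(\ref{alphas}) and (\ref{cs}) give $\alpha_B=\eta\alpha$ and
\begin{align}
 \alpha_K&=\frac{3\alpha\ell\eta^2}\nu\left[x-\frac\eps\ell+(b_1-b_2)\alpha z\right],\qquad
 D=\frac{3\alpha^2\ell\eta^2}\nu\left[d+(b_1-b_2)z\right],\label{Dgen}\\
 F&=1+(b_1-b_2)(1+\delta')-3\ell\eta\,(1+\alpha z).\label{Fgen}
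\end{align}

To see how $\ell$ should be chosen, consider an era in which $\eps$, $\ell$ and $\alpha$ are constant and $P=\bar P$. Then $x=b_1=-b_2=\eps$, $\nu=3\eps$ and
\begin{equation}\label{scaling}
 3\alpha(\eps-\ell)=2f\eps,\qquad \alpha_K=\alpha(\ell-1),\qquad \ell d=\frac{3\eps}2+\frac{(\ell-1)\eps}\alpha .
\end{equation}
In the linearized system $\Pi-1=2\eps\delta$, $c_1=(\eps+3)(\ell-1)$ and $c_2=2\eps-\frac32\alpha(1+\eps)$. Modes proportional to $e^{\sigma N}$ satisfy
\[
 (\sigma-c_1)\left[\left(q-\tfrac32\right)\sigma-2\eps q\right]=\frac\eps\alpha\,\sigma(\sigma-c_2),
\]
which by Eqs.~(\ref{d}), (\ref{Dgen}) and (\ref{scaling}) is
\begin{equation}\label{char}
 \sigma^2+(3-\eps)\,\sigma-2(1-f)\,\eps\,(\eps+3)\,\frac{\alpha_K}D=0 .
\end{equation}
If $f$ and the braiding are negligible, then $\alpha_K/D=1$ and one root is $\sigma=2\eps$. This is the growth of a constant energy density relative to $H^2$. Braiding allows $\alpha_K$ to be negative without a ghost. For $\eps<3$, both modes of a ghost-free model decay if and only if
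\begin{equation}\label{window}
 -\tfrac32\alpha_B^2<\alpha_K<0 .
\end{equation}

It is important that $f\neq0$. For $f=0$ one has $\ell=\eps$ and $F=1-\eps$. In a decelerating era, condition (\ref{window}) then requires $\alpha<-2(\eps-1)/3$, which corresponds to $\lambda<0$. Equation (\ref{cs}) would give $G_{\rm eff}>3G_N/2$ whenever $c_s^2>0$.

\subsection{Matter and radiation with a de Sitter limit}\label{particular}

We now take $0<f\le1/20$ and
\begin{equation}\label{ref}
 \bH^2=\Lambda+\frac{\bar\rho_{\rm m}+\bar\rho_{\rm r}}{3(1-f)},\qquad
 \bar\rho_{\rm m}\propto e^{-3N},\qquad\bar\rho_{\rm r}\propto e^{-4N},
\end{equation}
so that $\bar P=\bar\rho_{\rm m}+4\bar\rho_{\rm r}/3$. Let $N_{\rm eq}$ be the time of matter-radiation equality, and $N_\Lambda$ the time at which $\bH^2=2\Lambda$. We assume $N_{\rm eq}\le N_\Lambda$. The model is specified by
\begin{equation}\label{choice}
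 \ell=(1-f)\,\frac\eps x+\frac f2,\qquad \alpha(N_\Lambda)=2f .
\end{equation}
We need some bounds on these functions, including the positivity of $\alpha$. From now on $C$, and the constants implied by $O(\cdot)$, depend only on $f$.

The function $\eps$ decreases from $2$ to $0$, and $\eps\ge3/4$ for $N\le N_\Lambda$. Differentiating the integral in Eq.~(\ref{tau}) shows that $x(N)$ is an average of the past values $\eps(N-j)$. Hence $\eps<x<2$, and the weight in this average is at most $(x+3)e^{-3j}\le5e^{-3j}$. For $y\equiv N-N_\Lambda\ge0$ it follows that
\begin{equation}\label{latex}
 \eps\le2e^{-3y},\qquad x\le10\left(y+\tfrac13\right)e^{-3y}.
\end{equation}
Since $1/5<\bH\tau<1/3$, we also have
\begin{equation}\label{ints}
 \int_{N_\Lambda}^\infty\eps\,\dd N=\ln\sqrt2,\qquad
 \int_{N_\Lambda}^\infty x\,\dd N\le\ln\frac{5\sqrt2}3,\qquad
 \int_{N_\Lambda}^\infty(\Gamma-3)\,\dd N\le\ln\frac73 ,
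\end{equation}
where $\Gamma=-\bar P'/\bar P$ lies between $3$ and $4$. The last bound uses $N_{\rm eq}\le N_\Lambda$.

Let $\xi=\eps/x$ and $\theta=(1-f)\xi/\ell$, both of which lie between $0$ and $1$. From $\eps'/\eps=2\eps-\Gamma$ and $x'=(x+3)(\eps-x)$ we get
\begin{equation}\label{xi}
 \frac{\xi'}\xi=\eps+x+3-\Gamma-3\xi,\qquad \frac{\ell'}\ell=\theta\,\frac{\xi'}\xi .
\end{equation}
In particular $(1/\xi)'\ge3-(\eps+x)/\xi$, and Eq.~(\ref{ints}) gives
\begin{equation}\label{xilate}
 \xi\le\frac{10}{9y}\qquad\text{for } y>0 .
\end{equation}
Equation (\ref{xi}) also yields
\begin{equation}
 k=\eps+(1-\theta)(x+\eps)+\theta(\Gamma-3)-3(\ell-\theta\xi).
\end{equation}
Here $\ell-\theta\xi=f\,[(1-f)\xi(1-\xi)+f/4]/\ell$ lies between $0$ and $f$. Therefore
\begin{equation}\label{k}
 \eps-3f\le k\le x+2\eps+\Gamma-3 .
\end{equation}

For $N\le N_\Lambda$, the solution of Eq.~(\ref{alpha}) is
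\begin{equation}\label{avg}
 \alpha(N)=2f\,e^{-\int_N^{N_\Lambda}k}+\int_N^{N_\Lambda}\frac{2f\eps(m)}{k(m)}\;k(m)\,e^{-\int_N^mk}\,\dd m .
\end{equation}
This is an average of $2f$ and of future values of $2f\eps/k$. As $3/5\le4\eps/5\le k\le7$ in this range, we find $f/5\le\alpha\le5f/2$. For $N\ge N_\Lambda$ we write instead
\begin{equation}
 \alpha(N)=2f\,e^{\int_{N_\Lambda}^Nk}\left[1-\int_{N_\Lambda}^N\eps(m)\,e^{-\int_{N_\Lambda}^mk}\,\dd m\right].
\end{equation}
By Eqs.~(\ref{latex}) and (\ref{k}), the integral in brackets is at most $2/(3-3f)<3/4$. By Eqs.~(\ref{ints}) and (\ref{k}), the exponential prefactor is at most $70\sqrt2/9<11$. Thus
\begin{equation}\label{alate}
 \frac f2\,e^{-3fy}\le\alpha\le22f .
\end{equation}

It follows that $\alpha$ is always positive and that $3f/2\le\nu\le C$. The function $v(n)$ therefore covers all positive values, and Eq.~(\ref{design}) defines $K$ and $G_3$ for all $X>0$. The coefficients $x/\alpha$, $q$, $b_1$ and $b_2$ are bounded by $C$. On the reference solution $F=1+k-\eps$, so
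\begin{equation}\label{healthy}
 d=\frac32+\frac{fx}{2\alpha\ell}>\frac32,\qquad F-\frac\alpha2\ge1-14f\ge\frac3{10},\qquad
 0<\frac{G_{\rm eff}}{G_N}-1\le\frac{11f}{1-14f}.
\end{equation}
This solution is thus free of ghost and gradient instabilities at all times.

At early times $v\propto\bH^3$, which gives $K\propto-X^{1/3}$ and $G_3\propto-X^{-1/3}$ for large $X$. At late times $\tau\to1/(3\sqrt\Lambda)$ and $\ell\to f/2$. Hence, as $\dot\phi\to0$,
\begin{equation}
 A\to W_0=-\frac\lambda{3\sqrt\Lambda}\left(1+\frac2f\right),\qquad B\to W_1=\frac{2\lambda}{3f\Lambda}.
\end{equation}
These constants satisfy condition (\ref{condition}). The theory approaches a self-tuning linear model with $\mu=3f/2$, which is why we call it asymptotically linear.

\subsection{The whole history as an attractor}\label{proof}

We allow the actual matter content to differ from the reference one, writing $P=(1+\chi)\bar P$ with $\chi(N)$ piecewise continuous. We measure the distance to the reference history by
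\begin{equation}
 \Delta(N)=\left|\ln\frac H{\bH(N)}\right|+\left|\ln\frac{\dot\phi}{v(N)}\right| ,
\end{equation}
and start the evolution at any $N_i\le N_\Lambda$. Let $Y=(\delta,z)$. For small deviations, the bounds on $\nu$ and $\alpha$ give $|Y(N_i)|\le C\Delta(N_i)$ initially, and $\Delta\le C|Y|$ at all times.

Assume for the moment that $|Y|$ and $|\chi|$ stay below a small constant $r_1$, depending only on $f$. Then $\Pi-1=\Gamma\delta+O(\delta^2+|\chi|)$ and $d+(b_1-b_2)z\ge1$. Subtracting Eqs.~(\ref{E1}) and (\ref{E2}) gives
\begin{equation}\label{dprime}
 \delta'=\frac{(c_1-c_2)z-\eta q\,(\Pi-1)}{d+(b_1-b_2)z}.
\end{equation}
In particular $|\delta'|\le1/2$, so $n$ passes through the three eras in order. To control the transitions between them we use
\begin{equation}
 \omega(n)=e^{-|n-N_{\rm eq}|/2}+e^{-|n-N_\Lambda|/2},\qquad \int\omega\,\dd N\le16 .
\end{equation}
This bound does not depend on the duration of the eras.

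In the first place, consider $n\le N_\Lambda$. Put $\eps_e=2$ for $n<N_{\rm eq}$, and $\eps_e=3/2$ otherwise. Equation (\ref{ref}) gives $\eps-\eps_e=O(\omega)$ and $\Gamma-2\eps_e=O(\omega)$ within each era. Keeping $\eps_e$ at its value for $n$, we have more generally
\begin{equation}
 |\eps(n\pm j)-\eps_e|\le C\,\omega(n)\,e^{j/2}\qquad\text{for all } j\ge0 .
\end{equation}
Within the era this follows from $\omega(n\pm j)\le\omega(n)e^{j/2}$. Outside it, it holds because $\omega\ge1$ at the boundary which has been crossed.

Since $x$ is an average of $\eps$ with weight $O(e^{-3j})$, we get $x-\eps_e=O(\omega)$. By Eqs.~(\ref{choice}) and (\ref{xi}), $\ell$ and $k$ are then within $O(\omega)$ of $\ell_e=1-f/2$ and $3(\eps_e-\ell_e)$. The weight in Eq.~(\ref{avg}) is $O(e^{-3j/5})$, and $3/5>1/2$. The same argument therefore puts $\alpha$ within $O(\omega)$ of its value in Eq.~(\ref{scaling}). Hence
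\begin{equation}
 Y'=\left[M_e+O(\omega)\right]Y+O\left(|Y|^2+|\chi|\right),
\end{equation}
where the constant matrix $M_e$ depends only on $f$ and $\eps_e$. Its eigenvalues solve Eq.~(\ref{char}), with
\begin{equation}
 -\frac{\alpha_K}D=\frac{\eps_e-\ell_e}{\eps_e+\ell_e}.
\end{equation}
The constant term of Eq.~(\ref{char}) exceeds $20(1-f)/3$ for radiation and $27(1-f)/10$ for matter. In both cases the roots are complex conjugates, with real parts $-1/2$ and $-3/4$, respectively.

In a norm for which the eigenvectors of $M_e$ are orthonormal, and for $r_1$ small enough, we obtain
\begin{equation}
 |Y|'\le\left(-\tfrac13+C\omega\right)|Y|+C|\chi| .
\end{equation}
The norm is changed only once, at $n=N_{\rm eq}$. Gr\"onwall's inequality then gives
\begin{equation}\label{early}
 |Y(N)|\le C\left[|Y(N_i)|\,e^{-(N-N_i)/3}+\sup|\chi|\right]\qquad\text{while } n\le N_\Lambda .
\end{equation}

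In the second place, consider $n\ge N_\Lambda$. By Eqs.~(\ref{latex}) and (\ref{alate}), the quantities $x$, $x/\alpha$, $\eps/\alpha$ and $q$ are $O(\omega)$. Thus $c_1=3\ell-3-k+O(\omega+|z|)$. For $n\ge N_\Lambda+4$, Eqs.~(\ref{xilate}) and (\ref{k}) give $3\ell-3-k<-3/2$. For smaller $n$ we have $\omega\ge e^{-2}$, so any bounded term is $O(\omega)$. Equations (\ref{dprime}) and (\ref{E1}) therefore imply, for small $r_1$,
\begin{equation}\label{lateineq}
 |\delta'|\le C_1|z|+C\omega\left(|\delta|+|\chi|\right),\qquad
 |z|'\le-|z|+C\omega\left(|z|+|\delta|+|\chi|\right),
\end{equation}
with $C_1$ depending only on $f$. The combination $Q=|\delta|+C_1|z|$ obeys $Q'\le C\omega\,(Q+|\chi|)$. As $\omega$ is integrable, $Q$ is bounded by $C$ times the sum of its initial value in this era and $\sup|\chi|$. The second inequality in (\ref{lateineq}) then shows that $z\to0$, and so $H\to\sqrt\Lambda$.

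Together, the two estimates give $|Y|\le C[\Delta(N_i)+\sup|\chi|]$. If the right-hand side is below $r_1/2$, then $|Y|$ can never reach $r_1$. This justifies our provisional assumption and shows that the solution exists for all later times. Finally, Eq.~(\ref{Dgen}) gives $D>0$. The quantities $F$ and $\alpha_B/\alpha$ differ from their reference values at $n$ by $O(|Y|+|\chi|)$, so the bounds (\ref{healthy}) persist up to an arbitrarily small change. We have proved the following result.

\begin{quote}\it
For each $0<f\le1/20$ there are constants $r>0$ and $C$, depending only on $f$, with the following property. Consider the action (\ref{action}) defined by Eqs.~(\ref{design}), (\ref{ref}) and (\ref{choice}), for any $\Lambda>0$ and $N_{\rm eq}\le N_\Lambda$. For any vacuum energy and any $N_i\le N_\Lambda$, a solution with $\Delta(N_i)\le r$ and $\sup_{N\ge N_i}|\chi|\le r$ exists for all $N\ge N_i$ and satisfies
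\begin{equation}\label{main}
 \Delta(N)\le C\left[\Delta(N_i)\,e^{-[\min(N,N_\Lambda)-N_i]/3}+\sup|\chi|\right].
\end{equation}
Moreover, $H\to\sqrt\Lambda$, and at all times $D>0$, $c_s^2>0$ and $1<G_{\rm eff}/G_N<1+40f$.
\end{quote}

\subsection{Vacuum energy and phase transitions}

The initial value of the field does not have to be adjusted to the vacuum energy. To see this, fix $\phi$, $\dot\phi$, $\rho_{\rm m}$ and $\rho_{\rm r}$ at $N_i$ to their reference values for $\rv=0$, and then add a vacuum energy of either sign. Equation (\ref{Fried}) becomes
\begin{equation}
 3(H-\bH)(H+\bH-\alpha\bH)=\rv .
\end{equation}
If $|\rv|\le r\bH^2(N_i)$, the root close to $\bH$ has $\Delta(N_i)\le|\rv|/\bH^2(N_i)$, and Eq.~(\ref{main}) applies. Every $\rv$ meets this condition when $N_i$ is early enough. As $N_i\to-\infty$, the history converges uniformly to (\ref{intro}), including all the epochs in which $|\rv|\gg H^2$.

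Next, consider a phase transition at a time $N_*$ in the radiation era, which converts a vacuum energy $\delta\rho$ into radiation and leaves the reference matter content behind. It is described by $\chi=O(\delta\rho/\bar\rho_{\rm r}(N_*))$ before $N_*$, and $\chi=0$ afterwards. If this ratio and $\Delta(N_i)$ are below a constant depending only on $f$, we can apply Eq.~(\ref{main}) first from $N_i$ and then from $N_*$. For $N\ge N_\Lambda$ this gives
\begin{equation}
 \Delta\le C\left[\Delta(N_i)+\frac{\delta\rho}{\bar\rho_{\rm r}(N_*)}\right]e^{-(N_\Lambda-N_*)/3}.
\end{equation}
In general relativity, $\delta\rho$ must be cancelled to within the present density. Here it is compared with the density at the transition, which at the electroweak scale is more than fifty orders of magnitude larger.

Unlike in the shift-symmetric linear models, the relation between $H$ and the matter density is not an integration constant, since the attractor enforces Eq.~(\ref{intro}). On it, the field and the vacuum together contribute
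\begin{equation}
 \Omega_\phi+\Omega_{\rm vac}=f+(1-f)\frac\Lambda{H^2},
\end{equation}
and $w_{\rm eff}=-1+\Omega_{\rm m}/(1-f)$ once radiation is negligible. For $f=10^{-3}$ and $\Omega_{\rm m}=0.315$ today, we obtain $w_{\rm eff}\simeq-0.685$. The dark energy fraction at recombination is $10^{-3}$, well below the limit of $0.02$ used in Ref.~\cite{MNL}. The model therefore passes the background tests which the term-by-term and tripod examples failed.

\section{Summary and further comments}\label{summary}

We have shown that, apart from two borderline values, the number $\mu$ in Eq.~(\ref{mu}) decides the stability of the de Sitter point of the linear Horndeski models. Linear models can reproduce $\Lambda$CDM for a given vacuum energy, but the shift-symmetric ones cannot erase an early change in it. We have not excluded that other linear models could do so.

The asymptotically linear models do erase it. Their kineticity lies in the window (\ref{window}) during radiation and matter domination, so the mode associated with the vacuum energy decays. Their Lagrangian does not involve $\rv$, their expansion history is exactly that of $\Lambda$CDM, and the size of the basin of attraction is bounded below independently of $\rv$, $\Lambda$ and the initial time. This gives a positive answer, within the Horndeski class, to the question raised in Ref.~\cite{MN}.

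The result has several limitations. The attraction is local. We have not computed $r$, and our estimates deteriorate as $f\to0$. In particular, they do not cover changes of order one in $a^4P$, such as those produced by the QCD crossover or by electron-positron annihilation. The functions $K$ and $G_3$ are reconstructed, and they contain the scale $\Lambda$, as in Ref.~\cite{MNL}, and the scale of matter-radiation equality, as in Ref.~\cite{Relaxed}. The latter has to match the actual matter content to a relative accuracy of order $r$.

Finally, the scalar sound speed is superluminal for small $f$, with $c_s^2\sim1/f$ in the decelerating eras, and the Lagrangian is not analytic at $X=0$. We have not studied its strong coupling scale, its radiative stability, its behaviour near compact sources or its microwave background spectra. These must be understood before the models can be considered a solution of the cosmological constant problem.

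\end{document}
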